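\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Blowup in magnetization variables]{Finite-time blowup between the Navier--Stokes equations and a model in magnetization variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The system
\[
\p_tw+(\PP w\cdot\nabla)w+(\nabla Aw)^\top w-\Delta w=0
\]
is a form of the Navier--Stokes equations when $A$ is the Leray projector $\PP$. Pooley proved that it is globally well-posed when $A=\id$, and asked what happens along families joining these two operators. We construct singularities of this system from smooth periodic data, without forcing. They are asymptotically self-similar in the sense of Leray.

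Blowup occurs for $A=\lambda\PP+(1-\lambda)\id+\eps\,e_3\times\PP$, for every $\lambda<1$ and every $\eps\ne0$. In particular, arbitrarily small scale-invariant perturbations destroy the regularity of Pooley's model. Blowup also occurs for a two-parameter set of isotropic operators that accumulates at $\PP$, and this gives an interpolating family whose critical value we determine exactly. The singular solutions are two-dimensional and the proofs use no computer assistance.
\end{abstract}
\maketitle

\section{Introduction}
The velocity $u$ and pressure $p$ of an incompressible fluid of unit viscosity satisfy the Navier--Stokes equations
\begin{equation}\label{NS}
\p_tu+(u\cdot\nabla)u-\Delta u+\nabla p=0,\qquad\nabla\cdot u=0.
\end{equation}
Leray \cite{Leray} suggested that singularities might have the self-similar form $\tau^{-1/2}U(x/\sqrt\tau)$, where $\tau$ is the time remaining before blowup. Under natural integrability conditions this does not happen \cite{NRS,Tsai}. Model problems with the scaling of \eqref{NS} are a way to find out which features of the nonlinearity decide such questions.

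We study a class of models based on the magnetization variable $w$, from which the velocity is recovered by the Leray projection $u=\PP w$. For a linear operator $A$, consider
\begin{equation}\label{main}
\p_tw+B(w,w)-\Delta w=0,\qquad B(f,g)\coloneqq(\PP f\cdot\nabla)g+(\nabla Af)^\top g,
\end{equation}
on $\TT^3=\RR^3/2\pi\mathbb Z^3$. If $A=\PP$, this is a reformulation of \eqref{NS}. If $A=\id$, then $|w|$ obeys a maximum principle like that of the Burgers equations \cite{KL,PR}, and Pooley \cite{Pooley} deduced global well-posedness in $\dot H^{1/2}$. He proposed studying families of operators that run from $\id$ to $\PP$, for example
\[
A_\lambda=\lambda\PP+(1-\lambda)\id .
\]
He asked whether such a family can be globally well-posed for small values of the parameter, and what happens at its critical values. Since the maximum principle controls a subcritical norm, one might expect regularity to survive small changes in $A$.

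We consider the operators
\begin{equation}\label{A}
A=a\PP+b(\id-\PP)+\eps J\PP,\qquad Jw\coloneqq e_3\times w,
\end{equation}
with real coefficients. Each gives a system with the scaling of \eqref{NS}, and those with $\eps=0$ are isotropic. The operator $A_\lambda$ corresponds to $(a,b,\eps)=(1,1-\lambda,0)$. Our main result, proved in Section \ref{secBlowup}, is the following.

\begin{theorem}\label{thmMain}
Let $A$ be given by \eqref{A}, and suppose that either
\begin{enumerate}
\item[(I)] $a=1$, $b>0$ and $\eps\neq0$; or
\item[(II)] $0<a<1$, $\ \dfrac{4a(1-a)}{4+a}\le b<a(1-a)$ and $\eps=0$.
\end{enumerate}
Then for some $T\in(0,\infty)$ there is a solution $w\in C^\infty(\TT^3\times[0,T))$ of \eqref{main}, with zero mean, such that
\[
0<\lim_{t\uparrow T}\sqrt{T-t}\,\|\PP w(t)\|_{L^\infty}<\infty .
\]
The solution is independent of $x_3$ and has $w_3=0$. As $t\uparrow T$, the rescaled field $\sqrt{T-t}\,w(\sqrt{T-t}\,y,t)$ converges locally uniformly to the profile of an exactly self-similar solution.
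\end{theorem}

We call $A$ \emph{regular} if all smooth data on $\TT^3$ give global smooth solutions of \eqref{main}, and \emph{singular} otherwise. For interpolating families we obtain the following.

\begin{corollary}\label{corFamilies}
\leavevmode
\begin{enumerate}
\item For every $\eps\ne0$ the family $A_\lambda+\eps\lambda(1-\lambda)J\PP$, which joins $\id$ to $\PP$, is singular for all $0<\lambda<1$.
\item There is a continuous family of isotropic operators \eqref{A}, equal to $\id$ at $\lambda=0$ and to $\PP$ at $\lambda=1$, that is regular for $0\le\lambda\le\frac12$ and singular for $\frac12<\lambda<1$.
\item For every $\delta>0$ the isotropic family $A_\lambda-\delta\lambda\,\id$, which joins $\id$ to another formulation of \eqref{NS}, is singular for all $\lambda$ in some open subinterval of $(0,1)$.
\end{enumerate}
\end{corollary}

Our profiles are planar and \emph{equivariant}, meaning that they commute with rotations about the origin. In Section \ref{secDerivation} we show that, in this class, the condition $\eps\ne0$ in (I) is needed and the parabola $b=a(1-a)$ in (II) is a true threshold.

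\begin{theorem}\label{thmThreshold}
Consider \eqref{main} on $\RR^2$ with $\eps=0$ and equivariant data in $C_c^\infty$. If $0<a\le1$ and $b>a(1-a)$, then all solutions are global and smooth. For $A=A_\lambda$, all solutions are global and smooth if and only if $\lambda\le1$.
\end{theorem}

We do not decide whether the unperturbed operators $A_\lambda$, $0<\lambda<1$, are regular for data without symmetry.

The closest interpolation that we know of is Ohkitani's \cite{Ohkitani}, between the planar Navier--Stokes and potential Burgers equations. Bae, Kang, Kelliher and Lee \cite{BKKL} proved that all of its viscous members are globally well-posed. In two dimensions the families in Corollary \ref{corFamilies} also join two globally well-posed systems, but they pass through singular ones.

Blowup for other models with the scaling of \eqref{NS} was proved by Montgomery-Smith \cite{MS}, Gallagher and Paicu \cite{GP}, and Tao \cite{Tao}; see also the study of radial solutions by Plech\'a\v c and \v Sver\'ak \cite{PS}. Tao's model retains the energy identity, which is not available for Pooley's model or for ours. For the three-dimensional equations \eqref{NS} themselves, blowup with a smooth force was announced by OpenAI in 2026, and a simplified proof is given by Lei and Ren \cite{LR}. Alp\"oge and Buckmaster \cite{AB} have announced a computer-assisted construction without forcing. We do not use these results. Our mechanism operates in two dimensions, where \eqref{NS} is regular, and arbitrarily close to a system with a maximum principle.

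Throughout, $((\nabla f)^\top g)_i=\sum_j(\p_if_j)g_j$. We identify planar fields with fields that are independent of $x_3$ and have no third component. This is compatible with $\PP$, and $J$ becomes rotation by a right angle.

\section{Derivation and regularity}\label{secDerivation}
\subsection{Classical solutions}
For $j\ge3$ the form $B$ maps $H^j\times H^j$ to $H^{j-1}$, so smooth data give a unique maximal smooth solution. If $\eps=0$ and $w=u+\nabla q$ with $u=\PP w$, then the identity $(\nabla u)^\top\nabla q=\nabla(u\cdot\nabla q)-(u\cdot\nabla)\nabla q$ gives
\begin{equation}\label{divform}
B(w,w)=(u\cdot\nabla)(u+\mu\nabla q)+\nabla\big(\tfrac a2|u|^2+a\,u\cdot\nabla q+\tfrac b2|\nabla q|^2\big),
\end{equation}
where $\mu\coloneqq1-a+b$. Thus $u$ solves \eqref{NS} whenever $\mu=0$. Moreover \eqref{divform} is the divergence of a quadratic expression in $w$ and $\PP w$. By the usual theory of mild solutions, a smooth solution therefore continues as long as it is bounded in $L^p$, for some finite $p$ larger than the dimension.

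\begin{proof}[Proof of Corollary \ref{corFamilies}, given Theorem \ref{thmMain}]
Part (1) is case (I).

For (2), take $(1-2\lambda)\id$ when $\lambda\le\frac12$, and take $a=2\lambda-1$, $b=4a(1-a)/(4+a)$, $\eps=0$ when $\lambda\ge\frac12$. Case (II) covers $\frac12<\lambda<1$. If $A=c\,\id$ then, as in \cite{Pooley},
\[
\p_t|w|^2+(\PP w+cw)\cdot\nabla|w|^2\le\Delta|w|^2 .
\]
Hence $w$ stays bounded and $A$ is regular.

In (3) we have $a=1-\delta\lambda$, $b=1-(1+\delta)\lambda$ and $\mu=1-\lambda$. Put
\begin{equation}\label{k}
k\coloneqq\frac{a(1-a)-b}{ab},
\end{equation}
so that the condition on $b$ in (II) reads $0<k\le\frac14$. As $\lambda$ increases from $0$ to $1/(1+\delta)$, $k$ varies continuously from $-1$ to $+\infty$.
\end{proof}

\subsection{Equivariant solutions}
Let $r=|x|$ and $e_r=x/r$ on $\RR^2$. An equivariant field has the form $w=g\,e_r+v\,Je_r$ with $g$ and $v$ radial. The first term is a gradient and the second is divergence free, so
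\[
\PP w=v\,Je_r,\qquad Aw=(bg-\eps v)e_r+av\,Je_r .
\]
The angular derivative acts on such fields as $J$. With $L=\p_r^2+r^{-1}\p_r-r^{-2}$, the system \eqref{main} therefore becomes
\begin{equation}\label{gv}
\begin{aligned}
\p_tv+(\mu g-\eps v)v/r&=Lv,\\
\p_tg+bg\,\p_rg+(av-\eps g)\p_rv-v^2/r&=Lg.
\end{aligned}
\end{equation}
For $a,b>0$ set $G=bg$ and $V=\pm\sqrt{ab}\,v$, using the sign of $\eps$ if $\eps\ne0$. Then
\begin{equation}\label{GV}
\begin{aligned}
\p_tV+(nG-\gamma V)V/r&=LV,\\
\p_tG+G\,\p_rG+(V-\gamma G)\p_rV-mV^2/r&=LG,
\end{aligned}
\end{equation}
where $m=1/a$, $n=\mu/b$ and $\gamma=|\eps|/\sqrt{ab}$. The number in \eqref{k} is $k=n-m-1$.

\subsection{Proof of Theorem \ref{thmThreshold}}
Let $0<a\le1$ and $b>a(1-a)$, so that $n>0$ and $n-m<1$. On compact subintervals of its lifespan, $w$ solves a linear parabolic system with bounded coefficients, so it decays exponentially in $r$.

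Fix $\theta$ with $\max(n-m,\frac12)<\theta<1$. We claim that
\[
Z=r^{2\theta}\big(V^2+\min(G,0)^2\big)
\]
never exceeds its initial maximum. Otherwise it has a positive maximum, over some compact time interval, at a point with $r,t>0$. If $G<0$ at that point, then near it \eqref{GV} gives
\[
\p_tZ\le\p_r^2Z+\Big(\frac{1-2\theta}r-G\Big)\p_rZ-\frac{2(1-\theta^2)}{r^2}Z+\frac{2G}r\big(\theta Z-(n-m)r^{2\theta}V^2\big).
\]
The right-hand side is negative at the maximum, which is impossible. If $G\ge0$, then $\tilde Z=r^{2\theta}V^2$ has a positive maximum at the same point. This contradicts
\[
\p_t\tilde Z\le\p_r^2\tilde Z+\frac{1-2\theta}r\p_r\tilde Z-\frac{2(1-\theta^2)}{r^2}\tilde Z-\frac{2nG}r\tilde Z .
\]
Hence $|V|\le C_\theta r^{-\theta}$. Choose $p$ and $\theta'$ with $\theta<2/p<\theta'<1$. Using $\theta$ for $r<1$ and $\theta'$ for $r>1$, we see that $V$ is bounded in $L^p(\RR^2)$.

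To estimate $G$ we use the Cole--Hopf function $\Psi=\exp(\frac12\int_r^\infty G)$. It solves
\[
\p_t\Psi=\Delta\Psi+U\Psi,\qquad0\le U=\frac{V^2}4+\frac m2\int_r^\infty\frac{V^2}{r'}\dd r'\le Cr^{-2\theta}.
\]
Since $\|\e^{t\Delta}r^{-2\theta}\|_{L^\infty}\le Ct^{-\theta}$, the singular Gronwall inequality bounds $\Psi$ on bounded time intervals. Also $\Psi\ge\inf\Psi(\cdot,0)>0$. If $|f|\le r^{-2\theta}$ then $\|\nabla\e^{t\Delta}f\|_{L^p}\le Ct^{1/p-1/2-\theta}$, which is integrable at $t=0$. Duhamel's formula now bounds $G=-2\p_r\Psi/\Psi$ in $L^p$ on bounded time intervals, so the solution is global.

This covers $A_\lambda$ for $\lambda<1$. If $\lambda=1$, then $\PP w$ solves the heat equation by \eqref{gv}, and $w$ solves a linear system with smooth bounded coefficients.

If $\lambda>1$, put $g=r\varphi/(\lambda-1)$ and $v=r\varphi/\sqrt{\lambda-1}$. Then $bg^2+v^2=0$, and both equations in \eqref{gv} reduce to
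\[
\p_t\varphi=\p_r^2\varphi+3r^{-1}\p_r\varphi+\varphi^2,
\]
the radial quadratic heat equation in $\RR^4$. Following Kaplan \cite{Kaplan}, take $\varphi\ge0$ and $I=\pi^{-2}\int_{\RR^4}\varphi\,\e^{-|x|^2}\dd x$. Then $I'\ge I^2-8I$, so $\varphi$ becomes unbounded in finite time if $I(0)>8$. So does $\nabla w$, since $\varphi\le C|\nabla w|$.\qed

\section{Finite-time blowup for the model systems}\label{secBlowup}
We place the singular time at $t=0$ and write $\tau=-t$. By a \emph{profile} we mean an equivariant field $W\in C^1(\RR^2)$, with $W=O(|y|^{-1})$ and $\nabla W=O(|y|^{-2})$ at infinity, such that
\[
w_*(x,t)=\tau^{-1/2}W(x/\sqrt\tau)
\]
solves \eqref{main} in the sense of distributions for $t<0$. Here $\PP$ acts on $L^4(\RR^2)$. Theorem \ref{thmMain} follows from the next two results, after a translation in time.

\begin{theorem}\label{thmProfile}
In cases (I) and (II) there is a profile with $\PP W\ne0$.
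\end{theorem}

\begin{theorem}\label{thmTorus}
Let $W$ be a profile. There are $\tau_0>0$, $\beta\in(0,\frac14)$, a radial cutoff $\chi_0$ equal to $1$ near the origin, and a smooth solution $w$ of \eqref{main} on $\TT^2\times(-\tau_0,0)$, odd in $x$, such that
\[
\|w-\chi_0w_*\|_{L^\infty}+\|\PP w-\chi_0\PP w_*\|_{L^\infty}\le C\tau^{-1/4-\beta}.
\]
\end{theorem}

The profile describes a collapsing ring of swirl. The ring drives the gradient part of $w$ towards the origin, and this in turn amplifies the swirl at smaller radii. We work at large amplitude, where the profile is close to an inviscid one outside a viscous core.

The inviscid profile passes smoothly through a sonic point, as do the imploding gas flows of \cite{MRRS}. In the language of \cite{SW} it is a singular canard, although we use no results from that theory. We match it to the core by counting zeros, a device familiar from semilinear heat equations \cite{Troy}.

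Theorem \ref{thmTorus} rests on the well-known principle that stability of finite codimension is enough to truncate a self-similar solution (see \cite{LZ}, for example). The spectral argument is of the kind used in \cite{JS}, and the passage to the torus is in the spirit of \cite{ABC}.

\subsection{Proof of Theorem \ref{thmProfile}}
In the notation of \eqref{GV} the two cases are
\[
\text{(I)}\ \ n=m=1,\ \gamma>0;\qquad\text{(II)}\ \ \gamma=0,\ n>2,\ 0<k\le\tfrac14 .
\]
For a parameter $\nu>0$ we look for solutions
\[
G=-\frac r\tau\,\psi(s),\qquad V=\frac r\tau\,\omega(s),\qquad s=\frac{\nu r^2}{4\tau}.
\]
The viscosity is still $1$; the number $\nu^{-1/2}$ measures the size of the profile. With $F=s\psi$ and $\Gamma=s\omega$, the system \eqref{GV} becomes
\begin{align}
\nu\Gamma''&=\Gamma'-M,& M&\coloneqq(n\psi+\gamma\omega)\omega,\label{odeG}\\
\nu F''&=(1-2\psi)F'+\psi^2+R,& R&\coloneqq m\omega^2-(\omega+\gamma\psi)(2\Gamma'-\omega).\label{odeF}
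\end{align}
Equation \eqref{odeF} can also be written as
\begin{equation}\label{riccati}
\nu F'-F+F^2/s=D,\qquad D'=R.
\end{equation}

It suffices to find, for one value of $\nu$, a solution in $C^1([0,\infty))$ with
\begin{equation}\label{goal}
F(0)=\Gamma(0)=0,\qquad\Gamma\not\equiv0,\qquad F',\Gamma'=O(s^{-2})\ \text{ as }s\to\infty.
\end{equation}
Indeed the corresponding $W$ is then $C^1$ and has the required decay. As $\nabla W$ is bounded, the equation holds across the origin in the sense of distributions.

Let a dot denote $s\,\mathrm d/\mathrm ds$. When $\nu=0$ the equations are autonomous in $\log s$:
\begin{equation}\label{inviscid}
\begin{aligned}
\dot\omega&=M-\omega,\\
(1-2\psi)\dot\psi&=N(\psi,\omega)\coloneqq\psi^2-\psi+(\omega+\gamma\psi)(2M-\omega)-m\omega^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lemInviscid}
In both cases \eqref{inviscid} has a smooth solution $(\psi_0,\omega_0)$ on $0<s<\infty$ with $\omega_0>0$ and with the following properties, where $F_0=s\psi_0$ and $\Gamma_0=s\omega_0$.
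\begin{enumerate}
\item[(a)] The function $\alpha\coloneqq1-2\psi_0$ has the sign of $s-1$. At $s=1$,
\[
\alpha'>0,\qquad\p_\omega N\ne0,\qquad|\p_\psi N-\alpha'|\le\alpha'/16 .
\]
\item[(b)] As $s\to\infty$, $F_0$ and $\Gamma_0$ are bounded and $F_0',\Gamma_0',F_0''=O(s^{-2})$.
\item[(c)] As $s\to0$, $s\psi_0^2\to E\in(0,\infty)$, and $\Gamma_0,\Gamma_0'=O(s^j)$ for every $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct a solution satisfying (a) that tends to $(0,0)$ as $s\to\infty$, and for which $\psi\to\infty$ with $\omega$ bounded as $s\to0$. This is enough. The linearization of \eqref{inviscid} at $(0,0)$ is $-\id$, so $\psi,\omega=O(1/s)$, and (b) follows from \eqref{odeG}--\eqref{odeF} with $\nu=0$. As $s\to0$ we have $\dot\omega/\omega\to\infty$, so $\omega=O(s^j)$ for every $j$. Also $\dot\psi/\psi=-\frac12+O(\psi^{-1}+\omega)$. Thus $\psi$ grows at least like a power of $1/s$, the error term is integrable in $\log s$, and (c) follows.

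\emph{Case (I).} Here $\dot\omega=Z\omega$ and $N=Z\Sigma$, where
\[
Z=\psi+\gamma\omega-1,\qquad\Sigma=(1+2\gamma\omega)\psi+2\omega^2 .
\]
Define a curve $\omega=\Omega(\psi)$, $\psi>0$, by $\Omega'=(1-2\psi)\Omega/\Sigma$ and $\Omega(\frac12)=1/(2\gamma)$. Then $0<\Omega\le1/(2\gamma)$, and along the curve
\[
\frac{\mathrm dZ}{\mathrm d\psi}=\frac{\psi+2\Omega^2+\gamma\Omega}{\Sigma}>0 .
\]
At $\psi=\frac12$ we have $Z=0$ and $\mathrm dZ/\mathrm d\psi=1$. Hence the right-hand side of $\dot\psi=Z\Sigma/(1-2\psi)$ is smooth and negative on the curve, and it is $O(\psi)$ for large $\psi$. Solve this equation with $\psi(1)=\frac12$. Then $\psi\to\infty$ as $s\to0$, and at $s=1$ we have $\alpha'=\Sigma=\p_\psi N$ and $\p_\omega N=\gamma\Sigma$.

Just after $s=1$ the orbit enters a region $\{\psi\le\psi_1,\ 0<\gamma\omega\le\frac12\}$ with $0<\psi_1<\frac12$. This region is forward invariant. In it $Z\le\psi_1-\frac12$, so $\omega\to0$. The factor $-Z/(1-2\psi)$ is bounded and at least $\frac12$, so the equation for $\psi$ gives $\psi\to0$.

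\emph{Case (II).} Put $z=\psi-\frac12$ and $\rho=\omega^2$. Then
\[
-2z\dot z=N=z^2-\tfrac14+(2nz+k)\rho,\qquad\dot\rho=(2nz+n-2)\rho .
\]
The vector field $-2z(\dot z,\dot\rho)$ is polynomial and vanishes at $(0,1/(4k))$. Its linearization there has trace $n/(2k)$ and determinant $(n-2)/2$. The determinant is at most $1/64$ of the square of the trace, because $k\le\frac14$ and $n-2\le n^2/8$. So the eigenvalues are real, $\Lambda_1>\Lambda_2>0$, and
\[
\Lambda_2\le\Lambda_1/16,\qquad\Lambda_2\le2k(n-2)/n<\tfrac12 .
\]
The strong unstable manifold is a smooth curve $\rho=1/(4k)-\Lambda_2z/k+O(z^2)$, on which $N=\Lambda_1z+O(z^2)$. We solve $\dot z=-N/(2z)$ along it with $z(1)=0$. At $s=1$ this gives $\alpha'=\Lambda_1$, $\p_\psi N=\Lambda_1+\Lambda_2$ and $\p_\omega N=2k\omega$.

To continue the orbit, set $\xi=(1-2z)/\rho$. At $s=1$ we have $\xi=4k\le1$ and $\dot\xi=4k\Lambda_1(1-2\Lambda_2)>0$. Direct calculation gives
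\begin{gather*}
N/\rho=2nz+k-\tfrac14(1+2z)\xi,\\
\dot\xi=2n+\frac{4k-\xi}{4z}-\big(2nz+n-\tfrac32\big)\xi .
\end{gather*}
If $0<z\le\frac12$ and $\xi\le4k$, then $N\ge2z(n-k)\rho>0$ and $\dot\xi\ge\frac32$. So as $s$ decreases from $1$, $z$ increases and $\xi$ reaches $0$ at some $s>0$, where $z=\frac12$. From then on $N>z^2-\frac14$ and $\rho$ is bounded, whence $z\to\infty$ as $s\to0$.

If $z<0$ and $\xi=4k$ then $\dot\xi>0$. So for $s>1$ we have $\xi>4k$ as long as $z<0$. Now $N/(1-2z)$ is affine in $1/\xi$. It equals $-\psi/2$ when $1/\xi=0$, and $z(n-k)/(2k)<0$ when $\xi=4k$. Therefore $\psi$ decreases while it is nonnegative, at a rate bounded below on compact subsets of $(0,\frac12)$. In particular $z$ stays negative and away from $0$. The solution is global because $\rho$ is bounded and $|\dot\psi|\le C(1+|\psi|)$. We conclude that $\limsup\psi\le0$, and so $\rho\to0$. Finally $\dot\psi=-\psi(1-\psi)/(1-2\psi)+O(\rho)$ gives $\psi\to0$.
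\end{proof}

\subsubsection*{The fixed-point problem}
We split $(0,\infty)$ at a point $s_1\le1/16$. The constants $\delta,s_1,C_2,K$ will be fixed in that order, and then $\nu$ will be taken small. Define
\begin{gather*}
\ell=(s+\nu^2)^{-1/2},\qquad\eta=\nu^{1/4},\qquad d=|1-1/s|,\\
\phi=\e^{Kd},\qquad\Theta=\exp\Big(-\frac1\nu\int_{s_1}^s|\alpha|\Big).
\end{gather*}
On $[s_1,\infty)$ the functions $|\alpha|$ and $d$ are comparable, and $\Theta\le\e^{-c(s-s_1)/\nu}$.

The unknowns are continuous functions $\Gamma_-',D'$ on $[0,s_1]$, continuous functions $f',h'$ on $[s_1,\infty)$, and a number $h_1$. We let $\mathcal C_\nu$ be the convex set defined by
\begin{gather}
|\Gamma_-'|\le\delta,\qquad|D'|\le\ell,\label{boxIn}\\
|f'|\le\eta\phi s^{-2}+C_2\Theta,\qquad|h'|\le K^{-1/2}\eta\phi s^{-2},\qquad|h_1|\le\sqrt\nu .\label{boxOut}
\end{gather}
We integrate with $\Gamma_-(0)=0$, $f(1)=0$ and $h(1)=h_1$, and set $F_+=F_0+f$ and $\Gamma_+=\Gamma_0+h$. Since $|\int_1^s\phi\,s'^{-2}\dd s'|=(\phi-1)/K$,
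\begin{equation}\label{fh}
|f|\le\eta\phi\min(d,K^{-1})+C\nu,\qquad|h-h_1|\le K^{-1/2}\eta\phi\min(d,K^{-1}).
\end{equation}
We fix the remaining constant of integration by $D(s_1)=(\nu F_+'-F_+^{}+F_+^2/s)(s_1)$. As $\nu\to0$, uniformly on $\mathcal C_\nu$,
\begin{equation}\label{ats1}
(F_+,\Gamma_+,\Gamma_+',D)(s_1)\to(F_0,\Gamma_0,\Gamma_0',F_0^2/s-F_0)(s_1).
\end{equation}
Since $\int_0^{s_1}\ell\le2\sqrt{s_1}$, Lemma \ref{lemInviscid}(c) shows that $E/2\le D\le2E$ on $[0,s_1]$ when $s_1$, and then $\nu$, are small.

We now define a map on $\mathcal C_\nu$, marking its output with hats.

\subsubsection*{The inner region}
Let $\Psi\in C^1([0,s_1])$ solve $\nu^2(s\Psi')'=\nu s\Psi'+D\Psi$ with $\Psi(0)=1$. This is a Volterra equation, and $\Psi,\Psi'>0$. Then $F_-=\nu s\Psi'/\Psi$ solves the first equation of \eqref{riccati}, with $F_-(0)=0$ and $F_-'(0)=D(0)/\nu$. Set
\[
\psi=F_-/s,\qquad Q=(nF_-+\gamma\Gamma_-)/s^2 .
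\]
Since $sQ$ is continuous, the problem
\begin{equation}\label{linearInner}
\nu\hat\Gamma''=\hat\Gamma'-Q\hat\Gamma,\qquad\hat\Gamma(0)=0,\quad\hat\Gamma'(0)>0,
\end{equation}
is also of Volterra type, and has a $C^1$ solution that is unique up to a positive factor. We choose the factor so that $(\hat\Gamma,\hat\Gamma')(s_1)$ has the same length $r_1$ as $(\Gamma_+,\Gamma_+')(s_1)$. The directions of these vectors will be matched at the end of the proof, by varying $\nu$. The new inner unknowns are $\hat\Gamma'$ and
\[
\hat D'=m\hat\omega^2-(\hat\omega+\gamma\psi)(2\hat\Gamma'-\hat\omega),\qquad\hat\omega=\hat\Gamma/s .
\]

\begin{lemma}\label{lemInner}
One can choose $\delta,s_1,C_2$ so that the following holds for every $K\ge1$ and all sufficiently small $\nu$. The pair $(\hat\Gamma',\hat D')$ satisfies \eqref{boxIn},
\[
F_-(s_1)>s_1/2,\qquad|F_-'(s_1)-F_0'(s_1)|\le C_2,
\]
and $\hat\Gamma$ has at least $c\nu^{-1/4}$ zeros, where $c>0$ is independent of $\nu$ and of the element of $\mathcal C_\nu$.
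\end{lemma}
\begin{proof}
In this proof $c$ and $C$ depend only on $E,m,n,\gamma$. For $\bar F=\kappa s\ell$ with constant $\kappa>0$,
\[
\nu\bar F'-\bar F+\bar F^2/s=\kappa\nu\ell(1-s\ell^2/2)-\kappa s\ell+\kappa^2s\ell^2 .
\]
As $(\nu^2+s)\ell^2=1$ and $s\ell\le\frac14$, this is at most $\kappa+\kappa^2$, and it is at least $\kappa/4$ if $\kappa\ge1$. Also $\bar F'(0)=\kappa/\nu$. Comparison therefore gives
\[
c_1\ell\le\psi\le C_1\ell,
\]
with $c_1,C_1$ depending only on $E$. Fix $\delta=(m+3+3\gamma C_1)^{-1}$. Then the bound $|\hat\Gamma'|\le\delta$ will imply $|\hat D'|\le\ell$.

If $s_1$ is small and $\nu^2\le s_1$, then $\ell$ is large, and so
\[
\psi\ge2,\qquad\psi^2>\ell,\qquad c\ell\le sQ\le C\ell,\qquad sQ\ge\max(\gamma,80).
\]
We claim that $0<F_-'<2\psi$. This holds at $s=0$, and $\nu F_-''=(1-2\psi)F_-'+\psi^2+D'$. Where $F_-'=0$ this gives $F_-''>0$, and where $F_-'=2\psi$ it gives $F_-''<0<2\psi'$. The claim follows. We may thus take $C_2=2C_1s_1^{-1/2}+|F_0'(s_1)|$, and we also obtain
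\[
Q'\ge-\gamma/s^2-2Q/s\ge-3Q/s .
\]

To estimate $\hat\Gamma$, consider
\[
\mathcal E=(\nu\hat\Gamma'-\tfrac12\hat\Gamma)^2+(\nu Q+\tfrac14)\hat\Gamma^2,\qquad\mathcal E'=\nu\hat\Gamma'^2+(Q+\nu Q')\hat\Gamma^2 .
\]
We have $\mathcal E'\ge-3\mathcal E/s$ everywhere. Since $\mathcal E\le2\nu^2\hat\Gamma'^2+(\nu Q+1)\hat\Gamma^2$, for $s\ge80\nu$ we have the stronger inequality
\[
\mathcal E'\ge\nu\hat\Gamma'^2+\tfrac12Q\hat\Gamma^2\ge20\,\mathcal E/s .
\]
For small $\nu$, $\mathcal E(s_1)\le r_1^2$. Integrating backwards, $s_1^{20}\mathcal E/r_1^2$ is at most $s^{20}$ on $[80\nu,s_1]$, and at most $(80\nu)^{23}s^{-3}$ on $[\nu^3,80\nu]$. Both bounds are at most $s^3$ when $\nu$ is small. Hence
\[
Q|\hat\Gamma|\le Cs_1^{-10}r_1\quad\text{on }[\nu^3,s_1].
\]
On $[0,\nu^3]$ we use instead $Q|\hat\Gamma|\le C\nu^{-1}\|\hat\Gamma'\|_\infty$. Inserting these bounds in
\[
\hat\Gamma'(s)=\e^{(s-s_1)/\nu}\hat\Gamma'(s_1)+\frac1\nu\int_s^{s_1}\e^{(s-s')/\nu}Q\hat\Gamma\dd s'
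\]
gives $\|\hat\Gamma'\|_\infty\le Cs_1^{-10}r_1+C\nu\|\hat\Gamma'\|_\infty$. By \eqref{ats1} and Lemma \ref{lemInviscid}(c), $r_1\le2|(\Gamma_0,\Gamma_0')(s_1)|=O(s_1^{11})$. So we can fix $s_1$ such that $\|\hat\Gamma'\|_\infty\le\delta$ for all small $\nu$.

Finally, $\tilde\Gamma=\e^{-s/(2\nu)}\hat\Gamma$ solves $\tilde\Gamma''+(Q/\nu-1/(4\nu^2))\tilde\Gamma=0$. On $[\nu,2\nu]$ the coefficient is at least $c\nu^{-5/2}$, so Sturm's comparison theorem gives at least $c\nu^{-1/4}$ zeros.
\end{proof}

\subsubsection*{The outer region}
Now let $\psi=F_+/s$, $\omega=\Gamma_+/s$ and $M=M(\psi,\omega)$. Define
\[
\zeta(s)=\int_s^\infty\e^{(s-s')/\nu}M'(s')\dd s',\qquad\hat h'=M+\zeta-\Gamma_0' .
\]
Since $\nu(M+\zeta)'=\zeta$, the equality $\hat h'=h'$ implies \eqref{odeG}. When it holds, \eqref{odeF} is equivalent to
\begin{equation}\label{outerF}
\nu F_+''=H-2(\omega+\gamma\psi)\zeta,\qquad H\coloneqq(1-2\psi)(F_+'-\psi)-N(\psi,\omega).
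\end{equation}
The expression $H$ vanishes on the inviscid solution, and $H-(1-2\psi)F_+'$ is a polynomial in $(\psi,\omega)$ without constant or linear terms. Therefore
\begin{equation}\label{taylor}
H=\alpha f'+(p_1-2f'/s)f+p_2h+O\big(s^{-2}(f^2+h^2)\big),
\end{equation}
where $p_1,p_2=O(s^{-2})$ are smooth functions determined by the inviscid solution. At $s=1$ they are $p_1=\alpha'-\p_\psi N$ and $p_2=-\p_\omega N\ne0$. Set
\[
\mathcal R=H-\alpha f'-h_1p_2(1)s^{-2}-2(\omega+\gamma\psi)\zeta-\nu F_0'' .
\]
We define $\hat f'=Y$ and $\hat h_1$ by requiring $Y$ to be a bounded solution on $[s_1,\infty)$ of
\begin{equation}\label{linearOuter}
\nu Y'-\alpha Y=\mathcal R+\hat h_1p_2(1)s^{-2},\qquad Y(s_1)=F_-'(s_1)-F_0'(s_1).
\end{equation}
At a fixed point this differential equation is \eqref{outerF}.

\begin{lemma}\label{lemOuter}
Problem \eqref{linearOuter} has a unique solution $(Y,\hat h_1)$. If $K$ is large enough, then $(\hat f',\hat h',\hat h_1)$ satisfies \eqref{boxOut} for all sufficiently small $\nu$.
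\end{lemma}
\begin{proof}
We take $\nu$ so small that $\eta\phi\le1$. Constants $C$ may then depend on $s_1$ and $C_2$ but not on $K$, while $o(1)$ refers to $\nu\to0$ with $K$ fixed. We have $|M'|\le Cs^{-2}$, so $|\zeta|\le C\nu s^{-2}$. By \eqref{fh},
\[
|\hat h'|\le Cs^{-2}(|f|+|h|+\nu)\le Cs^{-2}(K^{-1}\eta\phi+\sqrt\nu).
\]
This gives the bound on $\hat h'$ when $K$ is large and $\nu$ is small.

Next we show that, for large $K$,
\begin{equation}\label{Rbound}
|\mathcal R|\le\tfrac18\eta|\alpha|\phi s^{-2}+C\nu s^{-2}.
\end{equation}
We use \eqref{fh} and \eqref{taylor}, discard contributions of size $C\nu s^{-2}$, and measure the others in units of $\eta|\alpha|\phi s^{-2}$. By Lemma \ref{lemInviscid}(a) there is $d_0\in(0,\frac12)$ such that $s^2|p_1|d\le|\alpha|/12$ where $d\le d_0$. There $f'=o(1)$, so the term $(p_1-2f'/s)f$ contributes at most $\frac1{12}+o(1)$. Where $d\ge d_0$ it contributes at most $C/(Kd_0)$. The term $p_2(h-h_1)$ contributes at most $CK^{-1/2}$. The term $h_1(p_2-p_2(1)s^{-2})$, which is $O(\sqrt\nu\,d\,s^{-2})$, and the quadratic remainder each contribute $o(1)$. This proves \eqref{Rbound}, and we now fix $K$.

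Let $I(s)=[s_1,s]$ for $s<1$ and $I(s)=[s,\infty)$ for $s>1$. On each side of $s=1$, a right inverse of $\nu\p_s-\alpha$ is
\[
\mathcal G\varphi(s)=\frac{\operatorname{sgn}(1-s)}\nu\int_{I(s)}\exp\Big(-\frac1\nu\Big|\int_s^{s'}\alpha\Big|\Big)\varphi(s')\dd s'.
\]
Thus, for $s\ne1$, a bounded solution of \eqref{linearOuter} must be
\begin{equation}\label{Y}
Y=Y(s_1)\Theta\,\mathbf 1_{s<1}+\mathcal G\mathcal R+\hat h_1p_2(1)\,\mathcal G(s^{-2}).
\end{equation}
The function $\mathcal G(s^{-2})$ has one-sided limits of opposite signs at $s=1$. So exactly one value of $\hat h_1$ makes $Y$ continuous.

Write $\kappa=|\mathcal G(s^{-2})|$ and $\kappa_*=(\pi/(2\nu\alpha'(1)))^{1/2}$. Then
\begin{equation}\label{laplace}
\kappa(1\pm)=(1+o(1))\kappa_*,\qquad\kappa(s)\le2\kappa_*s^{-2}.
\end{equation}
The first statement is Laplace's method. For the second, fix a small $\epsilon>0$. The part of the integral with $|s'-1|\ge\epsilon$ contributes at most $C_\epsilon s^{-2}$. In the remaining part $s$ lies between $1$ and $s'$, so $|\int_s^{s'}\alpha|\ge\frac12(\alpha'(1)-C\epsilon)(s-s')^2$, and the Gaussian integral contributes at most $(1+C\epsilon)\kappa_*s^{-2}$.

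Since $|(\phi s^{-2})'|\le C_Ks^{-2}$, integration by parts gives
\[
|\mathcal G(|\alpha|\phi s^{-2})|\le\phi s^{-2}+C_K\nu\kappa .
\]
As $\nu\kappa_*=o(\eta)$, we deduce from \eqref{Rbound} that $|\mathcal G\mathcal R|\le(\frac18+o(1))\eta\phi s^{-2}$. Now $\Theta(1)$ is exponentially small, so the continuity of \eqref{Y} at $s=1$ yields
\[
|\hat h_1p_2(1)|\,\kappa_*\le(\tfrac18+o(1))\eta .
\]
Hence $|\hat h_1|\le C\eta\sqrt\nu\le\sqrt\nu$. Finally \eqref{Y}, \eqref{laplace} and Lemma \ref{lemInner} give
\[
|Y|\le C_2\Theta+(\tfrac38+o(1))\eta\phi s^{-2}.\qedhere
\]
\end{proof}

\subsubsection*{Matching}
We have defined a map of $\mathcal C_\nu$ into itself for all $\nu$ in some interval $(0,\nu_1]$. We use Browder's form of the Leray--Schauder continuation principle \cite{Browder}: if $\mathcal C$ is a nonempty closed convex subset of a Banach space, and $\mathcal F\colon[\nu_0,\nu_1]\times\mathcal C\to\mathcal C$ is continuous with relatively compact range, then $\{(\nu,X):\mathcal F(\nu,X)=X\}$ has a connected subset that meets both $\nu=\nu_0$ and $\nu=\nu_1$.

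Divide each unknown by its bound in \eqref{boxIn}--\eqref{boxOut}. This identifies $\mathcal C_\nu$ with a fixed set $\mathcal C$. Use the supremum norm on $[0,s_1]$ and the norm $\sup|\cdot|/s$ on $[s_1,\infty)$, so that convergence in $\mathcal C$ is locally uniform convergence. The map is continuous in $(\nu,X)$, by continuous dependence for Volterra equations and by dominated convergence.

For $\nu\ge\nu_0>0$ the outputs are also uniformly Lipschitz on bounded intervals. For $\hat\Gamma'$, $\hat f'$ and $\hat h'$ this follows from their differential equations. For $\hat D'$ it follows because $\hat\omega$ and $\Psi'$ are averages over $[0,s]$ of uniformly Lipschitz functions. The range is therefore relatively compact, and the principle applies for any $\nu_0\in(0,\nu_1)$.

At a fixed point, $(F_-,\Gamma_-)$ and $(F_+,\Gamma_+)$ solve \eqref{odeG}--\eqref{odeF} on their respective intervals. At $s_1$ they have the same values of $F'$ and of $D$, and hence of $F^2/s-F$. Both values of $F$ exceed $s_1/2$, so they are equal.

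It remains to align $(\Gamma_-,\Gamma_-')$ with $(\Gamma_+,\Gamma_+')$ at $s_1$. Write their directions as $(\sin\vartheta_\pm,\cos\vartheta_\pm)$. We can take $\vartheta_+(s_1)\in(0,\pi)$, because $\Gamma_+(s_1)>0$. We take $\vartheta_-$ continuous in $s$ with $\vartheta_-(0)=0$. Both angles at $s_1$ are then continuous functions on the set of fixed points.

At each zero of $\Gamma_-$ we have $\vartheta_-'=1$. So Lemma \ref{lemInner} shows that $\vartheta_-(s_1)\to\infty$ uniformly as $\nu\to0$. On the other hand $\vartheta_-(s_1)$ is bounded on the compact set of fixed points with $\nu=\nu_1$. If $\nu_0$ is small enough, then $\vartheta_-(s_1)-\vartheta_+(s_1)$ must equal a multiple of $2\pi$ somewhere on the connected set given by the continuation principle. There the two solutions have the same Cauchy data at $s_1$, and together they satisfy \eqref{goal}.\qed

\subsection{Proof of Theorem \ref{thmTorus}}
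Equivariant planar fields are odd, and every operation below preserves oddness, so we work with odd fields throughout. For $\tau_0\le1$ and $\beta\in(0,\frac14)$, let $\mathcal X$ and $\mathcal Y$ be the spaces of continuous maps from $[-\tau_0,0)$ into $W^{1,4}$ and $L^4$ respectively, on $\RR^2$ or on $\TT^2$, with finite norms
\[
\|z\|_{\mathcal X}=\sup_t\tau^\beta\big(\|z\|_{L^4}+\sqrt\tau\,\|\nabla z\|_{L^4}\big),\qquad\|f\|_{\mathcal Y}=\sup_t\tau^{1+\beta}\|f\|_{L^4}.
\]
All constants will be independent of $\tau_0$. The operators $\PP$ and $A$ are bounded on $\mathcal X$, and the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{bilinear}
\|z\|_{L^\infty}\le C\tau^{-1/4-\beta}\|z\|_{\mathcal X},\qquad\|B(z_1,z_2)\|_{\mathcal Y}\le C\tau_0^{1/4-\beta}\|z_1\|_{\mathcal X}\|z_2\|_{\mathcal X}.
\end{equation}
We write $\mathcal L_wz=\p_tz-\Delta z+B(w,z)+B(z,w)$. When we invert this operator we do not prescribe the initial value of $z$.

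\begin{lemma}\label{lemPlane}
For some $\beta\in(0,\frac14)$, the operator $\mathcal L_{w_*}$ on $\RR^2$ has a linear right inverse $\mathcal Y\to\mathcal X$ that is bounded uniformly in $\tau_0$.
\end{lemma}
\begin{proof}
Put $y=x/\sqrt\tau$, $\sigma=-\log\tau$, $z=\tau^{-1/2}\Phi$ and $f=\tau^{-3/2}\tilde f$. The equation $\mathcal L_{w_*}z=f$ becomes
\[
\p_\sigma\Phi=\Delta\Phi-\tfrac12y\cdot\nabla\Phi-\tfrac12\Phi-\mathcal K\Phi+\tilde f,\qquad\mathcal K\Phi=B(W,\Phi)+B(\Phi,W).
\]
Given $\|\tilde f\|_{L^4}\le\e^{(\beta-1/4)\sigma}$, we need a solution with $\|\Phi\|_{W^{1,4}}\le C\e^{(\beta-1/4)\sigma}$.

Without $\mathcal K$ the equation generates the semigroup
\[
S_0(\sigma)\Phi=\e^{-\sigma/2}\big(\e^{(1-\e^{-\sigma})\Delta}\Phi\big)(\e^{-\sigma/2}y),
\]
whose norm on $L^4$ is at most $\e^{-\sigma/4}$. The operator $\mathcal K$ is bounded from $W^{1,4}$ to $L^4$. Duhamel iteration therefore gives the full semigroup $S$ on $L^4$, with $\|S(\sigma)\|_{L^4\to W^{1,4}}\le C\sigma^{-1/2}$ for $\sigma\le1$, and
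\[
S(1)-S_0(1)=-\int_0^1S(1-\sigma)\mathcal KS_0(\sigma)\dd\sigma .
\]
The coefficients of $\mathcal K$ vanish at infinity, so $\mathcal K\colon W^{2,4}\to L^4$ is compact. Hence $\mathcal KS_0(\sigma)$ is compact on $L^4$ for $\sigma>0$. By dominated convergence, $S(1)-S_0(1)$ maps weakly null sequences to null sequences, so it too is compact.

It follows that the spectrum of $S(1)$ outside the closed disc of radius $\e^{-1/4}$ consists of isolated eigenvalues of finite multiplicity. Choose $\beta\in(0,\frac14)$ so that none has modulus $\e^{\beta-1/4}$. Let $\Pi$ be the finite-rank spectral projection for those of larger modulus. On its range $S$ extends to a group. For some $c>0$ and all $\sigma>0$,
\begin{align*}
\|S(\sigma)(\id-\Pi)\|_{L^4\to W^{1,4}}&\le C(1+\sigma^{-1/2})\e^{(\beta-1/4-c)\sigma},\\
\|S(-\sigma)\Pi\|_{L^4\to W^{1,4}}&\le C\e^{-(\beta-1/4+c)\sigma}.
\end{align*}
With $\sigma_0=-\log\tau_0$, the required solution is
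\[
\Phi(\sigma)=\int_{\sigma_0}^\sigma S(\sigma-\sigma')(\id-\Pi)\tilde f(\sigma')\dd\sigma'-\int_\sigma^\infty S(\sigma-\sigma')\Pi\tilde f(\sigma')\dd\sigma'.\qedhere
\]
\end{proof}

Choose smooth radial cutoffs $\chi_0,\dots,\chi_3$ supported in the unit disc, with $\chi_0=1$ near the origin and $\chi_{j+1}=1$ near the support of $\chi_j$. Regard $\bar w=\chi_0w_*$ as a field on $\TT^2$. Its radial part is the gradient of a periodic function and its angular part is divergence free. Thus $\PP\bar w=\chi_0\PP w_*$ and $A\bar w=\chi_0Aw_*$, on the torus as well as on the plane.

We claim that $\mathcal L_{\bar w}$ has a uniformly bounded right inverse $\mathcal T\colon\mathcal Y\to\mathcal X$ on $\TT^2$ when $\tau_0$ is small. Let $\|f\|_{\mathcal Y}\le1$. Let $z_1$ be the solution of $\mathcal L_{w_*}z_1=\chi_2f$ on $\RR^2$ given by Lemma \ref{lemPlane}. Let $z_2$ solve $\p_tz_2-\Delta z_2=(1-\chi_2)f$ on $\TT^2$ with $z_2(-\tau_0)=0$. Since $\beta>0$, the heat kernel estimates give $\|z_2\|_{\mathcal X}\le C$. Set
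\[
z=\chi_3z_1+(1-\chi_1)z_2 .
\]
Then $z=z_1$ near the support of $\chi_0$, and
\begin{align*}
\mathcal L_{\bar w}z-f={}&-[\Delta,\chi_3]z_1+[\Delta,\chi_1]z_2\\
&+\chi_3\big(B_{\RR^2}(\bar w-w_*,z_1)+B_{\RR^2}(z_1,\bar w-w_*)\big)\\
&+B_{\TT^2}(z,\bar w)-B_{\RR^2}(z_1,\bar w),
\end{align*}
where the subscripts show which Leray projector is used.

The first two lines are $O(\tau^{-1/2-\beta})$ in $L^4$, because $\bar w-w_*$ and its projection are bounded in $C^1$. For the third, note that $\PP_{\TT^2}z-\PP_{\RR^2}z_1$ is divergence free and curl free near the support of $\chi_0$. It is therefore harmonic there, and its $C^1$ norm on that support is $O(\tau^{-\beta})$. Since $\|\bar w\|_{W^{1,4}}\le C\tau^{-3/4}$, the third line is $O(\tau^{-3/4-\beta})$ in $L^4$. Hence $\|\mathcal L_{\bar w}z-f\|_{\mathcal Y}\le C\tau_0^{1/4}$, and a Neumann series proves the claim.

The residual
\[
f_0=\p_t\bar w-\Delta\bar w+B(\bar w,\bar w)=-[\Delta,\chi_0]w_*+B(\bar w,\bar w)-\chi_0B(w_*,w_*)
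\]
vanishes near the origin and is uniformly bounded, so $\|f_0\|_{\mathcal Y}\le C\tau_0$. By \eqref{bilinear}, for small $\tau_0$ the map $z\mapsto-\mathcal T(f_0+B(z,z))$ is a contraction of the unit ball of $\mathcal X$. If $z$ is its fixed point, then $w=\bar w+z\in C([-\tau_0,0);W^{1,4})$ solves \eqref{main}. Parabolic regularity makes it smooth for $t>-\tau_0$. The first inequality in \eqref{bilinear}, applied to $z$ and to $\PP z$, gives the stated estimate. This proves Theorem \ref{thmTorus}.

Taking $W$ from Theorem \ref{thmProfile}, and $w(-\tau_0/2)$ as initial data, we obtain Theorem \ref{thmMain} with $T=\tau_0/2$. The limit in its statement is $\|\PP W\|_{L^\infty}$, and the mean vanishes because $w$ is odd.\qed

\section{Conclusions}
Every point of the segment from Pooley's model to the Navier--Stokes equations, including both ends, is a limit of singular systems with the same scaling. The subcritical bound available at $A=\id$ therefore gives no open set of regular operators. Any proof that $A_\lambda$ is regular for small $\lambda$ would have to use structure that is lost on adding $\eps J\PP$, however small $\eps$ is. For the isotropic family in Corollary \ref{corFamilies}(2) the transition is explicit: the critical system is regular, and self-similar blowup begins immediately beyond it.

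The singularities are of Leray's type, and their profiles solve ordinary differential equations. The reason can be seen in \eqref{gv}. When $\mu=\eps=0$ the gradient part of $w$ is only a gauge, and the swirl solves the heat equation. When $\mu>0$ an inward gradient part amplifies the swirl, and case (II) shows that this can cause blowup for arbitrarily small $\mu$. Our results do not imply blowup for \eqref{NS} itself, and we do not claim that the energy of our solutions stays bounded.

The main question left open concerns $A_\lambda$ itself for $0<\lambda<1$. By Theorem \ref{thmThreshold}, planar equivariant data in $C_c^\infty$ cannot produce a singularity there, and the critical value in that class is exactly the Navier--Stokes value $\lambda=1$. It would also be interesting to know whether singular isotropic operators accumulate at $\id$, and whether our solutions can be localized in $x_3$ to give isolated singularities on $\RR^3$.

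\end{document}
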